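\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\row}{\operatorname{row}}

\title{High-Girth Regular Quantum LDPC Codes with Square-Root Distance\\
from Partially Commuting Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an infinite family of $(3,8)$-regular Calderbank--Shor--Steane codes with Tanner girth $8$, rate at least $1/4$, and minimum distance $\Omega(\sqrt n)$. The codes are permutation lifts of the length-$512$ affine-coset base from which Okada and Kasai obtained a $[[16384,4142,32]]$ code by a circulant lift. Circulant lifts of this base have bounded distance. We use instead two families of permutations that are required to commute only where checks overlap. The same method gives $(J,L)$-regular girth-$8$ codes of distance $\Omega(\sqrt n)$ for every $J\ge3$ and every even $L>2J$. It also gives $(3,14)$-regular codes of girth $12$ and $(3,30)$-regular codes of girth $16$ with this distance scaling, and these girths are optimal. The proofs use no computer search. The results are asymptotic and do not improve the known short codes.
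\end{abstract}

\section{Introduction}
A classical low-density parity-check (LDPC) code can have column weight three, a prescribed row weight, no short Tanner cycles, and a distance that grows with its length \cite{gallager,tanner}. A quantum Calderbank--Shor--Steane (CSS) code requires two check matrices with $H_XH_Z^{\mathsf T}=0$ \cite{cs,steane}. This equation prevents the two matrices from being chosen independently, so the classical existence arguments do not carry over. We call the pair \emph{$(J,L)$-regular} if both matrices have column weight $J$ and row weight $L$. Its design rate is then $1-2J/L$.

One line of work keeps exact regularity and controls short cycles at finite length \cite{kasai,twobranch,pp}. Okada and Kasai \cite{ok} described the SPC(3) product code of \cite{spc} by affine cosets and showed that it is $(3,8)$-regular with girth $8$. A lift by circulant permutation matrices (CPMs) gave them a $[[16384,4142,32]]$ code. Ogawa and Kasai \cite{ogawa} later obtained a $[[3880,974,40]]$ code with the same weights, and $40$ is the largest proved distance we know of for these weights. Both distances were certified by exhaustive computation on a single instance. Increasing the circulant size cannot give a growing distance, since abelian lifts of a fixed base of positive design rate have bounded distance \cite[Theorem~2]{yu}; see also \cite[Theorem~3]{pp}.

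A second line of work proves distance growth. Hypergraph products have positive rate and distance $\Theta(\sqrt n)$ \cite{tz}. However, if such a product has all column weights equal to $J$, then its factors have row and column weight $J$. Hence $L=2J$ and the design rate is zero, as in \cite{square}. Lifted products and quantum Tanner codes reach linear distance \cite{pk,lz}, as do the non-abelian non-CSS lifts in \cite{yu}. These constructions rest on large local codes and do not give $(3,8)$-regular girth-$8$ pairs.

This paper obtains the square-root distance of the hypergraph product while keeping the base, the degrees, the girth, and the design rate of \cite{ok}. For every large $N$, we prove that SPC(3) has a $(3,8)$-regular girth-$8$ lift with
\[
n=2^{25}N^2,\qquad k\ge n/4,\qquad d\ge c\sqrt n ,
\]
where $c>0$ is an absolute constant. To our knowledge, no $(3,8)$-regular family was previously known to have unbounded distance. Okada and Kasai asked when general permutation lifts have a distance advantage over CPM lifts \cite[Section~5]{ok}. For their base, the advantage is unbounded.

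The construction works for every $J\ge3$ and every even $L>2J$. When $J$ is odd, this covers every row weight for which a regular CSS pair of positive design rate exists. For suitable $L$, the girth can be made arbitrarily large. The square-root bound uses random permutations, and an explicit choice gives distance at least $n^{\varepsilon}$ for some $\varepsilon>0$. Our constants are very small, so we claim no improvement at the lengths studied in \cite{ok,ogawa}.

Several ideas come from earlier work. Pairing overlaps between two classes of qubits follows \cite{twobranch}, and imposing commutation only where orthogonality needs it follows \cite{kasai}. Projecting a small support to two classical graphs follows \cite{tz}. Lifts of CSS codes were interpreted as coverings of complexes in \cite{guemard}, and our walls are adapted from the hyperplanes of special cube complexes \cite{hw}. The new parts are the lift of Section~\ref{sec:lift} and a distance argument that works at column weight three.

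Section~\ref{sec:base} defines the base pairs and studies their local structure. Section~\ref{sec:lift} defines the lift. Section~\ref{sec:distance} proves the distance bound and collects the resulting families in Theorem~\ref{thm:main}. The two appendices are not needed for the $(3,8)$ case.

\section{A $(J,L)$-regular base construction}
\label{sec:base}
This section attaches a small CSS pair to a bipartite graph and shows that SPC(3) is a lift of the pair attached to the cube.

A \emph{cell} is a qubit or a check, and an \emph{incidence} is a nonzero entry of $H_X$ or $H_Z$. A \emph{lift} replaces every one by a $P\times P$ permutation matrix and every zero by a zero block, in such a way that the result is again a CSS pair. Lifting preserves regularity and does not decrease the girth of either Tanner graph. The distance is $d=\min\{d_X,d_Z\}$, where $d_Z$ is the least weight in $\ker H_X\setminus\row(H_Z)$ and $d_X$ is defined symmetrically.

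\subsection{Definition of the base matrix pair}
Let $\Lambda$ be a connected simple $J$-regular bipartite graph with sides $A$ and $B$, where
\[
|A|=|B|=\ell>J\ge3,\qquad L=2\ell .
\]
We write $\sim$ for adjacency in $\Lambda$ and $\Lambda(\cdot)$ for a neighborhood. Throughout, $a,\alpha\in A$ and $b,\beta\in B$.

\begin{definition}[Base matrix pair]
The qubits are the pairs $(a,\alpha)\in A\times A$ and $(b,\beta)\in B\times B$. There is one $X$-check for each edge $a\sim b$ and one $Z$-check for each edge $\alpha\sim\beta$, with supports
\[
X[a,b]=(\{a\}\times A)\cup(\{b\}\times B),\qquad
Z[\alpha,\beta]=(A\times\{\alpha\})\cup(B\times\{\beta\}).
\]
A \emph{$\Lambda$-pair} is any lift of this pair. The \emph{type} of a cell of a $\Lambda$-pair is the base cell below it. Qubits of type $(a,\alpha)$ are \emph{$A$-qubits}, and qubits of type $(b,\beta)$ are \emph{$B$-qubits}.
\end{definition}

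\begin{proposition}
\label{prop:overlap}
The base pair is a $(J,L)$-regular CSS pair. In every $\Lambda$-pair, two checks of types $X[a,b]$ and $Z[\alpha,\beta]$ share either no qubit or exactly two qubits, of types $(a,\alpha)$ and $(b,\beta)$.
\end{proposition}

Thus every nonempty overlap consists of one $A$-qubit and one $B$-qubit.

\begin{proof}
Each support has $2\ell$ elements. The $X$-checks through a qubit correspond to the $J$ edges at its first coordinate, and the $Z$-checks to the $J$ edges at its second coordinate. Moreover,
\[
X[a,b]\cap Z[\alpha,\beta]=\{(a,\alpha),(b,\beta)\}.
\]
A lifted check contains exactly one qubit of each type in its base support. Hence a lifted $X$-check and a lifted $Z$-check share at most one qubit of each of these two types and no other qubit. Orthogonality excludes an overlap of size one.
\end{proof}

\begin{example}[Cyclic graphs]
Let $\Lambda_{J,\ell}$ have two copies of $\mathbb Z_\ell$ as its sides, with $a\sim b$ when $b-a\in\{0,\ldots,J-1\}$. It has girth $4$. The graph $\Lambda_{3,4}$ is $K_{4,4}$ minus a perfect matching, which is the cube.
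\end{example}

\begin{example}[SPC(3)]
\label{ex:spc}
Arrange the nine coordinates used in \cite{ok} as a $3\times3$ array. The qubits of SPC(3) are then the matrices $x\in\F_2^{3\times3}$. An $X$-check lets one row vary while the other entries are fixed, and a $Z$-check lets one column vary.

Let $\Lambda$ be the cube on $\F_2^3$, with the even-weight vectors as $A$ and the odd-weight vectors as $B$. Let $r(x)$ and $c(x)$ be the vectors of row sums and column sums. They have the same parity, so $x\mapsto(r(x),c(x))$ maps onto the $32$ base qubits, with fibers of size $16$.

When row $i$ varies, $c(x)$ takes each value in $\F_2^3$ once, and $r(x)$ stays on one cube edge of direction $i$. Hence each $X$-check maps bijectively onto the base $X$-check of that edge. The three $X$-checks through $x$ correspond to the three edges at $r(x)$. The same holds for $Z$-checks and $c(x)$. Therefore SPC(3) is a $\Lambda_{3,4}$-pair. So is each of its lifts, including the $[[16384,4142,32]]$ code.
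\end{example}

\subsection{Local graph structure}
Orthogonality limits the girth. We see this by applying the pairing graph of \cite[Appendix~B]{ok} to a single stabilizer.

\begin{proposition}
\label{prop:girth-upper}
For each Tanner graph of a $(J,L)$-regular CSS pair, there is a loopless $J$-regular multigraph on $L$ vertices whose girth is at least half the Tanner girth. In particular, $JL$ is even. For a $\Lambda$-pair, this multigraph is $\Lambda$.
\end{proposition}

\begin{proof}
Consider $H_X$ and fix a $Z$-check $s$. Each $X$-check meets $s$ in an even number of qubits, which we split into pairs. These pairs are the edges of a $J$-regular multigraph on the $L$ qubits of $s$. Different edges at a qubit come from different $X$-checks. A cycle of length $g$ therefore gives a closed non-backtracking walk of length $2g$ in the Tanner graph, and this walk contains a cycle. For a $\Lambda$-pair, Proposition~\ref{prop:overlap} identifies the multigraph with $\Lambda$. The argument for $H_Z$ is the same.
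\end{proof}

\begin{proposition}
\label{prop:seed}
If $\Lambda$ has girth $g$, then some $\Lambda$-pair has both Tanner graphs of girth $2g$.
\end{proposition}

The proof is in Appendix~\ref{app:seed}. For the cube, SPC(3) is already such a pair \cite{ok}.

The distance proof needs one connectivity property of $\Lambda$.

\begin{definition}[Admissible graph]
Let $D\subset B$ with $|D|\le2$, and let $f:B\setminus D\to\F_2$ be nonconstant. Call $a\in A$ \emph{mixed} if $f$ is nonconstant on $\Lambda(a)\setminus D$. The graph $\Lambda$ is \emph{admissible} if, for all such $D$ and $f$, the number of mixed vertices is at least $J$ when $|D|\le1$ and at least $J-1$ when $|D|=2$, and if the same holds with $A$ and $B$ exchanged.
\end{definition}

\begin{proposition}
\label{prop:cyclic}
The graph $\Lambda_{J,\ell}$ is admissible for all $\ell>J\ge3$.
\end{proposition}

\begin{proof}
Regard $B=\mathbb Z_\ell$ as a cycle. The neighborhoods $\Lambda(a)$ are its $\ell$ arcs with $J-1$ edges. Going around the cycle, $f$ changes value at least twice. Hence there are two edge-disjoint arcs $I,I'$, each having its interior vertices in $D$ and different values of $f$ at its ends. Let their lengths be $r\le r'$. Then $(r-1)+(r'-1)\le|D|$.

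Any vertex whose neighborhood arc contains $I$ or $I'$ is mixed. Exactly $J-r$ neighborhood arcs contain $I$. If $r'\le J-1$, there is also one that contains $I'$ but not $I$. Indeed, the complement of $I'$ has at least $\ell-J+1$ edges. Choose inside it an arc of $\ell-J+1$ edges that includes an edge of $I$, and take the complementary arc.

If $|D|\le1$, then $r=1$ and $r'\le2$, giving at least $J$ mixed vertices. If $|D|=2$, then $r=1$ or $r=r'=2$, and both cases give at least $J-1$. Finally, negation defines an automorphism exchanging $A$ and $B$.
\end{proof}

\section{Partially commuting lift}
\label{sec:lift}
Fix any $\Lambda$-pair, of length $n_0$, and call it the \emph{seed}. This section lifts the seed and describes the structure used in the distance proof.

\subsection{Definition of the lift}
Orient each incidence from a $Z$-check to a qubit or from a qubit to an $X$-check. We divide the incidences of a $\Lambda$-pair into two classes and label them according to the types of their ends:
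\[
\begin{array}{lll}
\text{horizontal, with label }(\alpha,b):& Z[\alpha,\beta]\to(b,\beta),& (a,\alpha)\to X[a,b];\\[2pt]
\text{vertical, with label }(a,\beta):& Z[\alpha,\beta]\to(a,\alpha),& (b,\beta)\to X[a,b].
\end{array}
\]
A check has $\ell$ incidences of each class, and a qubit has $J$ of each class. Incidences of the same class at one cell have distinct labels.

Let $M=\F_2^{A\times B}$, with unit matrices $E_{a,\beta}$. For each $(\alpha,b)$, define the rectangle
\[
R(\alpha,b)=\Lambda(b)\times\Lambda(\alpha)\subset A\times B .
\]
For $m\in M$, let $[m]_{\alpha,b}$ be the restriction of $m$ to the entries \emph{outside} $R(\alpha,b)$. This restriction takes
\[
\mu=2^{\ell^2-J^2}
\]
possible values.

\begin{definition}[Lifted pair]
\label{def:lift}
Let $[N]=\{1,\ldots,N\}$. Choose a permutation $\rho_{a,\beta}$ of $[N]$ for each $(a,\beta)$. Choose a permutation $\pi_{\alpha,b,\kappa}$ of $[N]$ for each $(\alpha,b)$ and each value $\kappa$ of $[m]_{\alpha,b}$. On $M\times[N]\times[N]$, define
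\begin{align*}
\Pi_{\alpha,b}(m,i,j)&=\bigl(m,\ \pi_{\alpha,b,[m]_{\alpha,b}}(i),\ j\bigr),\\
\Theta_{a,\beta}(m,i,j)&=\bigl(m+E_{a,\beta},\ i,\ \rho_{a,\beta}(j)\bigr).
\end{align*}
The lifted cells are the pairs $(c,\omega)$, where $c$ is a seed cell and $\omega=(m,i,j)$. A horizontal incidence $c\to c'$ with label $(\alpha,b)$ is replaced by the incidences $(c,\omega)\to(c',\Pi_{\alpha,b}\omega)$. A vertical incidence with label $(a,\beta)$ is replaced in the same way using $\Theta_{a,\beta}$. We call $m$ the \emph{marker} of the cell.
\end{definition}

\begin{proposition}
\label{prop:orth}
For every choice of the permutations, the lifted pair is a CSS pair of length $n=2^{\ell^2}n_0N^2$.
\end{proposition}

The permutations $\pi$ and $\rho$ are therefore subject to no equations.

\begin{proof}
Take a $Z$-check $(s,\omega)$ and an $X$-check $(x,\omega')$ of types $Z[\alpha,\beta]$ and $X[a,b]$. If $s$ and $x$ are disjoint, so are the lifted checks. Otherwise, by Proposition~\ref{prop:overlap}, the lifted checks share an $A$-qubit exactly when $\omega'=\Pi_{\alpha,b}\Theta_{a,\beta}\omega$, and they share a $B$-qubit exactly when $\omega'=\Theta_{a,\beta}\Pi_{\alpha,b}\omega$. Since $a\sim b$ and $\alpha\sim\beta$, we have $(a,\beta)\in R(\alpha,b)$. Adding $E_{a,\beta}$ thus leaves $[m]_{\alpha,b}$ unchanged, and the two permutations commute. The overlap has size $0$ or $2$.
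\end{proof}

The purpose of the marker is to avoid further commutation. For $\alpha\not\sim\beta$, the base support $(A\times\{\alpha\})\cup(B\times\{\beta\})$ has zero syndrome but is not a check. If every $\Pi$ commuted with every $\Theta$, it would lift from the base pair to zero-syndrome vectors of weight $L$. This is the latent-row obstruction described in \cite{kasai}.

\subsection{Projection graphs and walls}
The chosen permutations define two bipartite multigraphs.
\begin{itemize}
\item $G_1$ has sides $U=A\times[N]$ and $U'=B\times[N]$. Its edge $(\alpha,b,\kappa,i)$ joins $(\alpha,i)$ to $(b,\pi_{\alpha,b,\kappa}(i))$.
\item $G_2$ has sides $T=B\times[N]$ and $T'=A\times[N]$. Its edge $(a,\beta,j)$ joins $(\beta,j)$ to $(a,\rho_{a,\beta}(j))$.
\end{itemize}
A lifted cell with coordinates $(m,i,j)$ \emph{lies over} one vertex of each graph:
\begin{center}
\begin{tabular}{lll}
\toprule
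Type of the cell & Vertex of $G_1$ & Vertex of $G_2$\\
\midrule
$Z[\alpha,\beta]$ & $(\alpha,i)\in U$ & $(\beta,j)\in T$\\
$(a,\alpha)$ & $(\alpha,i)\in U$ & $(a,j)\in T'$\\
$(b,\beta)$ & $(b,i)\in U'$ & $(\beta,j)\in T$\\
$X[a,b]$ & $(b,i)\in U'$ & $(a,j)\in T'$\\
\bottomrule
\end{tabular}
\end{center}
A horizontal incidence with label $(\alpha,b)$ that starts at coordinates $(m,i,j)$ lies over the edge $(\alpha,b,[m]_{\alpha,b},i)$ of $G_1$, and its ends lie over the same vertex of $G_2$. Likewise, a vertical incidence lies over the edge $(a,\beta,j)$ of $G_2$, and its ends lie over the same vertex of $G_1$. Distinct incidences of one class at a cell lie over distinct edges.

\begin{definition}[Wall]
The \emph{wall} $W(e)$ of an edge $e$ of $G_1$ is the set of ends of the horizontal incidences over $e$. For $c\in W(e)$, let $c^e$ be the other end of the unique such incidence at $c$.
\end{definition}

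Each check belongs to $\ell$ walls, and each qubit belongs to $J$ walls.

\begin{lemma}
\label{lem:wall}
Let $e=uv$ be an edge of $G_1$, and consider the cells over $u$ or $v$.
\begin{enumerate}
\item[(i)] If a qubit is in $W(e)$, then so are all its vertical neighbors.
\item[(ii)] A qubit outside $W(e)$ has at most one vertical neighbor in $W(e)$.
\item[(iii)] An $X$-check outside $W(e)$ has at most one vertical neighbor that itself has a vertical neighbor in $W(e)$.
\item[(iv)] If $q\in W(e)$ is an $A$-qubit, then $s\mapsto s^e$ is a bijection from the $Z$-checks through $q$ to those $B$-qubits of the $X$-check $q^e$ that belong to $W(e)$.
\end{enumerate}
\end{lemma}

Parts (ii) and (iii) say that a vertical path which leaves a wall cannot return to it quickly. They are the only places where the distance proof needs the marker.

\begin{proof}
Write $e=(\alpha,b,\kappa,i)$, $R=R(\alpha,b)$, and $[m]=[m]_{\alpha,b}$. A check over $u$ or $v$ belongs to $W(e)$ exactly when $[m]=\kappa$. For a qubit of type $(a,\alpha)$ we need in addition $a\sim b$, and for a qubit of type $(b,\beta)$ we need in addition $\alpha\sim\beta$.

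If a qubit satisfies this additional condition, all its vertical labels lie in $R$. The qubit and its vertical neighbors then have the same value of $[m]$, so either all or none of them belong to $W(e)$. If the condition fails, the qubit is outside $W(e)$ and its vertical labels are distinct entries outside $R$. Its vertical neighbors then have pairwise different values of $[m]$. This proves (i) and (ii).

For (iii), let $x\notin W(e)$ have type $X[a,b]$ and marker $m$. Suppose that its qubit of type $(b,\beta)$ also lies in a check $x'\in W(e)$ of type $X[a',b]$. Then $a'\ne a$, and the qubit is in the second case above. Hence $[m]+\kappa$ has exactly two nonzero entries, at $(a,\beta)$ and $(a',\beta)$. Thus $x$ determines $\beta$, and $\beta$ determines the qubit.

For (iv), let $s$ be the $Z$-check of type $Z[\alpha,\beta]$ through $q$, where $\beta\in\Lambda(\alpha)$. It belongs to $W(e)$ by (i). Since $s$ and $q^e$ share $q$, they also share their qubit of type $(b,\beta)$, which is $s^e$. This accounts for the $B$-qubits of $q^e$ with $\beta\in\Lambda(\alpha)$, and its other $B$-qubits are outside $W(e)$.
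\end{proof}

\section{Minimum distance}
\label{sec:distance}
Throughout this section, $\Lambda$ is admissible and $(H_X,H_Z)$ is the lifted pair. We bound its distance by a parameter of $G_1$ and $G_2$, and then choose the permutations to make this parameter large.

\subsection{Branching subgraphs}
\begin{definition}
A nonempty bipartite multigraph with a designated \emph{main side} is \emph{branching} if every vertex has degree at least two and every vertex on the other side has a neighbor of degree at least three. For a bipartite multigraph $G$, let $\tau(G)$ be the least size of the main side of a branching subgraph. The main side may lie in either side of $G$.
\end{definition}

\begin{lemma}
\label{lem:project}
Suppose that a set of vertical incidences forms a branching graph whose main side lies over $T_0\subseteq T$. Then $|T_0|\ge\tau(G_2)$.
\end{lemma}

\begin{proof}
The projection to $G_2$ is injective on the incidences at each cell. Every vertex of the image therefore has degree at least that of each of its preimages. Hence the image is branching, and its main side is contained in $T_0$.
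\end{proof}

\subsection{Reduction of a zero-syndrome vector}
Let $z\in\ker H_X$. Let $U(z)\subseteq U$ be the set of vertices below the $A$-qubits in its support, and let $T(z)\subseteq T$ be the set of vertices below the $B$-qubits in its support. Both sets have size at most the weight of $z$. An edge $uv$ of $G_1$ with $u\in U(z)$ is \emph{private} if it is the only edge between $U(z)$ and $v$, and it is \emph{shared} otherwise.

\begin{lemma}
\label{lem:peel}
If $0<|U(z)|<\tau(G_1)$, then some $u\in U(z)$ is incident with at most two shared edges.
\end{lemma}

\begin{proof}
Otherwise the shared edges form a subgraph with degrees at least three on $U(z)$ and at least two on the other side. This subgraph is branching, contrary to $|U(z)|<\tau(G_1)$.
\end{proof}

\begin{lemma}
\label{lem:private}
Suppose that $|T(z)|<\tau(G_2)$ and that $e=uv$ is private. Then every $A$-qubit $q\in W(e)$ satisfies
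\begin{equation}
z(q)=\sum_{s\ni q}z(s^e),
\label{eq:wall}
\end{equation}
where the sum runs over the $J$ $Z$-checks through $q$.
\end{lemma}

In other words, on one private wall, $z$ agrees with the sum of $Z$-checks in which $s$ has coefficient $z(s^e)$.

\begin{proof}
Since $e$ is private, an $X$-check $x$ over $v$ can contain an $A$-qubit of the support only if $x\in W(e)$, and that qubit must be $x^e$.

Let $Y$ be the set of $B$-qubits of the support that lie over $v$ and outside $W(e)$. We show that $Y$ is empty. Suppose not, and let $F$ be the graph formed by the incidences between $Y$ and the $X$-checks outside $W(e)$.

By the first paragraph and Lemma~\ref{lem:wall}(i), every support qubit in a check of $F$ belongs to $Y$. As $H_Xz=0$, each check of $F$ has even degree, hence degree at least two. By Lemma~\ref{lem:wall}(ii), a qubit of $Y$ has degree $J-1\ge2$ if it has a vertical neighbor in $W(e)$, and degree $J\ge3$ otherwise. By Lemma~\ref{lem:wall}(iii), each check of $F$ has at most one neighbor of the first kind, so it has a neighbor of the second kind. Thus $F$ is branching with main side $Y$. Since $Y$ lies over $T(z)$, this contradicts Lemma~\ref{lem:project}.

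The parity equation of the check $q^e$ now involves only $q$ and the $B$-qubits of $q^e$ in $W(e)$. By Lemma~\ref{lem:wall}(iv), this equation is \eqref{eq:wall}.
\end{proof}

\begin{proposition}
\label{prop:remove}
Suppose that $|T(z)|<\tau(G_2)$ and that $u\in U(z)$ is incident with at most two shared edges. Then there is $z'\in z+\row(H_Z)$ with
\[
U(z')=U(z)\setminus\{u\},\qquad T(z')\subseteq T(z).
\]
\end{proposition}

The main step is to show that different private walls assign the same coefficient to each $Z$-check.

\begin{proof}
Let $s$ be a $Z$-check over $u$, of type $Z[\alpha,\beta]$. For $b\in B$, let $e_b(s)$ be the edge of $G_1$ below its horizontal incidence with label $(\alpha,b)$. These are distinct edges at $u$. Define
\[
D_s=\{b\in B: e_b(s)\text{ is shared}\},\qquad
f_s(b)=z\bigl(s^{e_b(s)}\bigr)\quad(b\in B\setminus D_s).
\]
Then $|D_s|\le2$. The qubit $q$ of type $(a,\alpha)$ in $s$ has horizontal labels $(\alpha,b)$ with $b\in\Lambda(a)$. By Lemma~\ref{lem:wall}(i), its walls are therefore exactly the $W(e_b(s))$ with $b\in\Lambda(a)$.

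Call the incidence $s\to q$ a \emph{conflict} if $z(s^e)\ne z(s^{e'})$ for two private edges $e,e'$ whose walls contain $q$. Equivalently, $a$ is mixed for $D_s$ and $f_s$. Let $F$ be the graph formed by all conflicts over $u$. Suppose that it is nonempty. We check that it is branching, with the $Z$-checks as its main side.

First, let $s\to q$ be a conflict, witnessed by $e$ and $e'$. Adding \eqref{eq:wall} for these two edges gives
\[
\sum_{\tilde s\ni q}\bigl(z(\tilde s^{\,e})+z(\tilde s^{\,e'})\bigr)=0 .
\]
The term of $s$ equals one, so another term equals one. Hence every qubit of $F$ has degree at least two.

Second, if $s$ is a check of $F$, then $f_s$ is nonconstant. By admissibility, $s$ has degree at least $J-1\ge2$. Its degree can equal two only if $J=3$ and $|D_s|=2$. In that case there are exactly two shared edges at $u$, and $s$ belongs to both of their walls.

Third, suppose that a qubit $q$ of $F$ has no neighbor of degree at least three in $F$. Then $J=3$, and two different $Z$-checks through $q$ belong to both shared walls. By Lemma~\ref{lem:wall}(ii), $q$ also belongs to both. Since $q$ belongs to only three walls, just one of them is private. Then there is no conflict at $q$, which is impossible.

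Thus $F$ is branching. Each check $s$ of $F$ has $f_s(b)=1$ for some $b$, so it contains a $B$-qubit of the support. A horizontal incidence preserves the vertex of $G_2$, and therefore $s$ lies over $T(z)$. This contradicts Lemma~\ref{lem:project}.

There are consequently no conflicts. By admissibility, every $f_s$ is constant, and its domain is nonempty. Denote its value by $y(s)$, and set $y=0$ on the $Z$-checks not over $u$. Each $A$-qubit $q$ over $u$ belongs to $J\ge3$ walls, at least one of which is private. Hence \eqref{eq:wall} gives
\[
z(q)=\sum_{s\ni q}y(s).
\]
The vector $z'=z+H_Z^{\mathsf T}y$ therefore vanishes on the $A$-qubits over $u$ and agrees with $z$ on all other $A$-qubits. A check with $y(s)=1$ lies over $T(z)$, and so do all its $B$-qubits. Thus $T(z')\subseteq T(z)$.
\end{proof}

\begin{theorem}
\label{thm:distance}
For every admissible $\Lambda$, every seed, and every choice of the permutations,
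\[
d\ge\min\{\tau(G_1),\tau(G_2)\}.
\]
\end{theorem}

This reduces the quantum distance problem to the choice of two independent classical graphs.

\begin{proof}
Let $z\in\ker H_X$ have weight less than this minimum. Then $|U(z)|<\tau(G_1)$ and $|T(z)|<\tau(G_2)$. Apply Lemma~\ref{lem:peel} and Proposition~\ref{prop:remove} repeatedly. The weight may increase, but both inequalities persist and $U(z)$ shrinks at each step. We reach a vector $z^*\in z+\row(H_Z)$ supported on $B$-qubits over $T(z)$.

If $z^*\ne0$, the vertical incidences at its support form a graph in which qubits have degree $J\ge3$ and checks have positive even degree. This graph is branching, contrary to Lemma~\ref{lem:project}. Hence $z^*=0$ and $z\in\row(H_Z)$. This proves the bound for $d_Z$.

For $d_X$, reverse all incidences and make the exchanges
\[
X\leftrightarrow Z,\qquad A\leftrightarrow B,\qquad a\leftrightarrow\beta,\qquad \alpha\leftrightarrow b .
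\]
The horizontal and vertical classes are preserved. The base qubits, the markers, and the rectangles are transposed, and each $\pi$ and $\rho$ is inverted. Thus $(H_Z,H_X)$ is an instance of Definition~\ref{def:lift} for $\Lambda$ with its sides exchanged. Its projection graphs are $G_1$ and $G_2$ with their sides exchanged. Admissibility and $\tau$ are unaffected, so the same bound applies.
\end{proof}

\subsection{Choice of the permutations}
\begin{proposition}
\label{prop:random}
Choose all $\pi_{\alpha,b,\kappa}$ and $\rho_{a,\beta}$ independently and uniformly. With probability tending to one as $N\to\infty$,
\[
\min\{\tau(G_1),\tau(G_2)\}\ge\frac{N}{2\ell\mu^2(24\ell\mu)^{11}} .
\]
\end{proposition}

The proof is the standard first-moment estimate for dense subgraphs of a sparse random graph.

\begin{proof}
Let $G$ be $G_1$ or $G_2$. It has $2\ell N$ vertices and degrees at most $\ell\mu$. Consider a branching subgraph with $t$ main vertices, $w$ other vertices, and $h$ edges. We have $w\le h/2$. Summing over the main side gives
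\[
h-2t=\sum_v(\deg v-2)\ge\frac13\sum_{v:\ \deg v\ge3}\deg v\ge\frac w3 .
\]
Its number of vertices $\nu=t+w$ therefore satisfies
\begin{equation}
\nu\le\frac h2+\frac{5w}6\le\frac{11}{12}h,\qquad \nu\le h\le\ell\mu t .
\label{eq:dense}
\end{equation}

Put $\delta=(2\mu)^{-1}(24\ell\mu)^{-11}$. Fix $1\le\nu\le\delta N$ and let $h_0=\lceil12\nu/11\rceil$, so that $\nu\le h_0\le N/2$. A set of $\nu$ vertices contains at most $\mu\nu^2/4$ possible edges, each of which prescribes one value of one permutation. Any $h_0$ of them are all present with probability at most $(N-h_0)^{-h_0}\le(2/N)^{h_0}$. Using $\binom xy\le(3x/y)^y$, the probability that some $\nu$ vertices span at least $h_0$ edges is at most
\[
\left(\frac{6\ell N}{\nu}\right)^{\nu}
\left(\frac{2\mu\nu}{N}\right)^{h_0}
\le
\left[12\ell\mu\left(\frac{2\mu\nu}{N}\right)^{1/11}\right]^{\nu}.
\]
The right side is at most $2^{-\nu}$, and it tends to zero for each fixed $\nu$. Its sum over $\nu\le\delta N$ tends to zero by dominated convergence. By \eqref{eq:dense}, with probability tending to one, every branching subgraph has $\nu>\delta N$ and hence $t>\delta N/(\ell\mu)$.
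\end{proof}

\begin{proposition}
\label{prop:explicit}
There is $\eta>0$, depending only on $J$ and $\ell$, such that for every large prime $p$ an explicit choice of permutations with $N=p(p^2-1)$ gives $\min\{\tau(G_1),\tau(G_2)\}\ge N^{\eta}$.
\end{proposition}

Here we use Margulis's construction of graphs of large girth \cite{margulis}.

\begin{proof}
The matrices $S=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $S^{\mathsf T}$ freely generate a free group. Hence so do the conjugates $\gamma_r=S^rS^{\mathsf T}S^{-r}$ for $1\le r\le\mu\ell^2$. Let $C>1$ bound the operator norms of all $\gamma_r^{\pm1}$. Identify $[N]$ with $\mathrm{SL}_2(\F_p)$. Let the permutations $\pi_{\alpha,b,\kappa}$ be left multiplications by distinct $\gamma_r$, and do the same for the $\rho_{a,\beta}$.

A cycle of length $g$ in $G_1$ or $G_2$ gives a reduced word of length $g$ that equals the identity modulo $p$ but not over $\mathbb Z$. This matrix has an entry of absolute value at least $p-1$. Thus both graphs have girth at least $\log_C(p-1)$.

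In a branching subgraph, every walk of two distinct edges starting on the main side contains a vertex of degree at least three. All degrees are at least two, so each non-backtracking walk ending on the main side has at least two non-backtracking extensions by four steps. From a main vertex there are thus at least $2^r$ such walks of length $4r$. If the girth is $g>8r$, they end at distinct main vertices. Hence $\tau\ge2^{\lfloor(g-1)/8\rfloor}$, and the claim follows from $N<p^3$.
\end{proof}

\subsection{Code parameters}
\begin{theorem}
\label{thm:main}
In each case below, there are a constant $c>0$ and an infinite family of $(J,L)$-regular CSS codes $[[n,k,d]]$ with
\[
k\ge\left(1-\frac{2J}{L}\right)n,\qquad d\ge c\sqrt n ,
\]
whose two Tanner graphs have the stated girth.
\begin{enumerate}
\item[(a)] $(J,L)=(3,8)$, with girth $8$. The codes can be taken to be lifts of SPC(3) of length $2^{25}N^2$, for all large $N$. They can also be taken to be lifts of the $[[16384,4142,32]]$ code of \cite{ok}.
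\item[(b)] Any $J\ge3$ and any even $L>2J$, with girth $8$.
\item[(c)] $(J,L)=(3,14)$ with girth $12$, and $(J,L)=(3,30)$ with girth $16$.
\item[(d)] Any $J\ge3$, with girth at least any prescribed value, for a suitable $L>2J$.
\end{enumerate}
No CSS pair with the degrees in (a) or (c) has a larger girth. In each case there is also an explicit family with the same degrees, girth, and rate bound and with $d\ge n^{\varepsilon}$ for some $\varepsilon>0$.
\end{theorem}

Part (a) is the result announced in the introduction. For odd $J$, the evenness of $L$ in (b) is necessary by Proposition~\ref{prop:girth-upper}.

\begin{proof}
For (a), take $\Lambda=\Lambda_{3,4}$ and one of the two seeds in Example~\ref{ex:spc}. For SPC(3), the lifted length is $2^{16}\cdot512N^2=2^{25}N^2$. For (b), take $\Lambda=\Lambda_{J,L/2}$. These graphs are admissible by Proposition~\ref{prop:cyclic}. For (c) and (d), take the admissible graphs of Appendix~\ref{app:admissible}. In cases (b)--(d), fix a seed from Proposition~\ref{prop:seed}.

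In every case the seed has Tanner girth twice the girth of $\Lambda$. By Proposition~\ref{prop:girth-upper}, its lifts have exactly this girth. Each lifted matrix has $Jn/L$ rows, which gives the bound on $k$. Since $n=2^{\ell^2}n_0N^2$ with $n_0$ fixed, Theorem~\ref{thm:distance} and Proposition~\ref{prop:random} give $d\ge c\sqrt n$. Using Proposition~\ref{prop:explicit} instead gives the explicit families.

Finally, by the Moore bound, a cubic graph of girth at least $5$, $7$, or $9$ has at least $10$, $22$, or $46$ vertices, respectively. Cubic graphs on $8$, $14$, and $30$ vertices therefore have girth at most $4$, $6$, and $8$. Proposition~\ref{prop:girth-upper} gives the optimality statement.
\end{proof}

\section{Future work}
The first direction is to reduce the constants. The marker multiplies the length by $2^{\ell^2}$, and Proposition~\ref{prop:random} is effective only for very large $N$. A smaller marker group that still gives Proposition~\ref{prop:orth} and Lemma~\ref{lem:wall} would leave the distance proof unchanged.

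The second direction is linear distance at column weight three and row weight eight. Our argument stops at order $\sqrt n$ because the projection graphs have only $2\ell N$ vertices. We do not know whether SPC(3) has lifts of linear distance.

The third direction is to treat even $J$ with odd $L$. The pairing graph of a check is then not bipartite, so the division into $A$-qubits and $B$-qubits is unavailable.

The fourth direction is decoding. We have not studied belief propagation on these lifts, and our proof does not supply an efficient decoder for adversarial errors.

\section{Conclusion}
The affine-coset base of Okada and Kasai has $(3,8)$-regular girth-$8$ lifts of rate at least $1/4$ and distance $\Omega(\sqrt n)$, although its CPM lifts have bounded distance. The lift uses a marker to make permutations commute on overlapping checks while keeping the walls separated. A low-weight zero-syndrome vector can then be removed by stabilizers, one projection vertex at a time. The same argument covers every $J\ge3$ and even $L>2J$, and it attains the optimal girths $12$ and $16$ for the degrees $(3,14)$ and $(3,30)$.

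\appendix
\section{Seeds of the largest possible girth}
\label{app:seed}
This appendix proves Proposition~\ref{prop:seed}. We use the following theorem of Wise \cite{wise}. If a finite graph of finitely generated free groups has each edge group embedded as a free factor of both adjacent vertex groups, then its fundamental group is residually finite.

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Form a square complex $K$ whose vertices and edges are the cells and incidences of the base pair. For each pair of checks $X[a,b]$ and $Z[\alpha,\beta]$, attach a square with corners
\[
X[a,b],\quad(a,\alpha),\quad Z[\alpha,\beta],\quad(b,\beta).
\]
The complex is connected. The link of a check is $\Lambda$, and the link of a qubit is $K_{J,J}$. In a finite cover of $K$, an $X$-check and a $Z$-check with a common qubit are opposite corners of a square, so they share exactly two qubits. Every finite cover therefore defines a $\Lambda$-pair.

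We first bound the girth in the universal cover. Consider a cycle there with $h$ qubits and $h$ $X$-checks. By van Kampen's lemma it bounds a reduced disc diagram, which is a topological disc because the cycle is simple. Let $\sigma(v)$ be the number of square corners at a vertex $v$ of the diagram. Euler's formula gives
\[
\sum_{v\text{ interior}}(4-\sigma(v))+\sum_{v\text{ on the boundary}}(2-\sigma(v))=4 .
\]
Since the diagram is reduced, the corners at an interior vertex trace a closed non-backtracking walk in its link. Thus $\sigma(v)\ge4$ at interior vertices, and $\sigma(v)\ge g$ at interior checks. There is an interior check, because every square has a $Z$-corner and the boundary has none. The first sum is therefore at most $4-g$.

A boundary qubit has $\sigma(v)\ge2$, since both of its boundary edges lead to $X$-checks while each corner at a qubit uses an edge to a $Z$-check. A boundary check has $\sigma(v)\ge1$. The second sum is therefore at most $h$. It follows that $h\ge g$. The same argument applies to the other Tanner graph.

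Next, $K$ is a graph of spaces. Its vertex spaces are the components of the graph of vertical incidences, each of which is $K_{J,\ell}$. For each $(\alpha,b)$, the squares containing a horizontal incidence with that label form $K_{J,J}\times[0,1]$, and both ends are embedded as subgraphs of vertex spaces. The fundamental group of a connected subgraph is a free factor. By Wise's theorem, $\pi_1(K)$ is residually finite.

The two base Tanner graphs have finitely many closed non-backtracking walks of positive length less than $2g$. None is null-homotopic in $K$, by the bound for the universal cover. Choose a finite-index normal subgroup of $\pi_1(K)$ avoiding their conjugacy classes. In the corresponding cover, none of these walks has a closed lift. Both Tanner graphs then have girth at least $2g$, and equality follows from Proposition~\ref{prop:girth-upper}.
\end{proof}

\section{Admissible graphs of large girth}
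\label{app:admissible}
We use the following theorem \cite{lmz}. In a connected vertex-transitive bipartite graph, every minimum vertex cut isolates a vertex, unless the graph is the lexicographic product of a cycle of length at least six with an edgeless graph.

\begin{proposition}
Every connected vertex-transitive bipartite graph of degree $J\ge3$ and girth at least $6$ is admissible.
\end{proposition}

\begin{proof}
The exceptional graphs have degree two or contain a $4$-cycle. Hence every vertex cut of our graph has at least $J$ vertices, and a cut with exactly $J$ vertices is a neighborhood.

Given $D$ and $f$, delete $D$ and the mixed vertices. Along any remaining path, $f$ is constant on the vertices in $B$. Since $f$ is nonconstant, the deleted set is a vertex cut. If $D$ is empty, there are thus at least $J$ mixed vertices. If $D$ is nonempty, the cut is not a neighborhood: a neighborhood lies in one side, so it would equal $D$, whereas $|D|<J$. There are then at least $J+1-|D|$ mixed vertices. The argument is symmetric in $A$ and $B$.
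\end{proof}

The proposition applies to the Heawood graph, with $14$ vertices and girth $6$, and to the Tutte--Coxeter graph, with $30$ vertices and girth $8$. These give Theorem~\ref{thm:main}(c).

For part (d), take the free product of $J$ groups of order two. It is residually finite, so for any $g_0\ge6$ it has a finite-index normal subgroup that consists of even-length words and contains no nonempty reduced word of length less than $g_0$. The Cayley graph of the quotient is connected, vertex-transitive, bipartite, and $J$-regular, with girth at least $g_0$. It is not $K_{J,J}$, so $\ell>J$.

\end{document}
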